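\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\BC{\mathbb C}
\newcommand\BP{\mathbb P}
\newcommand\BR{\mathbb R}
\newcommand\BZ{\mathbb Z}
\newcommand\De{\Delta}
\newcommand\inv{^{-1}}

\begin{document}
\title[Covering spaces and line degenerations]
{Covering spaces and line degenerations of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oka's theorem that a line degeneration
$C_\tau\to D_0+jL$ induces a surjection of affine fundamental groups.
The proof is an open-and-closed argument on a covering space. It needs
no presentation of either group, no meridians and no fibration theorem.
\end{abstract}
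\maketitle

\section{Introduction}

Fix a line $L\subset\BP^2$ and write $\BC_L^2$ for its complement.
Two basic invariants of a curve $C$ relative to $L$ are

(a) the group $\pi_1(\BC_L^2-C)$,

(b) the Alexander polynomial $\De_C(t;L)$.

\noindent
When a family of curves tends to a reduced curve, the group of the limit
maps onto the group of a nearby member. This goes back to Zariski
\cite{Za}. Oka extended it to \emph{line degenerations}, which are
families $C_\tau\to D_0+jL$ whose members have multiplicity $j$ at a
point $Q\in L-D_0$. By \cite[Theorem 14]{Oka}, the canonical homomorphism
\[
\phi:\ \pi_1(\BC_L^2-D_0)\to\pi_1(\BC_L^2-C_\tau)
\]
is then onto for small $\tau\ne0$. Applications to Alexander polynomials
of quartics can be found in \cite{Oka,KY}.

Oka's proof takes Zariski--van Kampen presentations of both groups,
follows the singular lines of the pencil through $Q$ as they split, and
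compares the monodromy relations. The shortest proof that we can
assemble from earlier work defines $\phi$ by a compact deformation
retract and then quotes the theorem that a generic line of the pencil
carries generators (Bessis \cite[Theorem 2.5]{Be}; see also Nori
\cite[Lemma 1.5]{No}). But that theorem contains the whole difficulty.
Its proof in \cite{Be} rests on the local triviality of the pencil off
the singular lines, the homotopy sequence of this bundle, the description
by meridians of the kernel that appears when a divisor is put back, and
a lemma on lifting meridians.

Our aim is to prove Oka's theorem without these four tools
(Theorem \ref{surj}, \S4). We take a connected covering of the
complement and cut it into leaves lying over the lines of the pencil.
The one-sheeted leaves fill a closed set, and over the generic lines this
set is also open, by Rouch\'e's theorem. So if one generic leaf is
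one-sheeted, all leaves are. The covering then comes from the base $\BC$
of the pencil, and is trivial.

Two ideas are borrowed. Comparing nearby complements through a compact
retract is classical for reduced degenerations
(cf.\ \cite[Chapter 4, \S3]{Di}). Descending a covering that has a section
over one fiber is Grothendieck's method for proper morphisms
\cite[Expos\'e X, \S1]{SGA}. Our pencil is not proper, and the
open-and-closed argument takes the place of properness.
The sections are as follows.

\noindent
\S2 Fundamental groups and compact retracts\\
\S3 Coverings and the vertical pencil\\
\S4 Line degenerations

\section{Fundamental groups and compact retracts}

For a non-zero polynomial $f\in\BC[x,y]$ we put
$U(f):=\{f\ne0\}\subset\BC^2$. This is a connected manifold.

\subsection{Cores}
A \emph{core} of $U(f)$ is a compact submanifold with boundary which is a
deformation retract of $U(f)$. The next lemma is well known.

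\begin{Lemma}\label{core}
Every compact subset of $U(f)$ lies in a core.
\end{Lemma}

\begin{proof}
Identify $U(f)$ with the smooth algebraic set $\{wf(x,y)=1\}$ in
$\BC^3=\BR^6$, on which $\rho=|x|^2+|y|^2+|w|^2$ is proper. A polynomial
function on a smooth real algebraic set has finitely many critical values
\cite[Corollary 2.8]{Mi}. So for every large $R$ the flow of
$-\nabla\rho/\|\nabla\rho\|^2$ retracts $U(f)$ onto $\{\rho\le R\}$.
\end{proof}

\subsection{The canonical homomorphism}\label{canonical}
By a \emph{family} we mean non-zero polynomials $f_\tau\in\BC[x,y]$ of
bounded degree, whose coefficients depend continuously on a parameter
$\tau$ near $0\in\BC$. Choose a core $K$ of $U(f_0)$ containing the base
point. For small $\tau$, $f_\tau$ has no zero on $K$, and the inclusions
define
\[
\phi:\ \pi_1(U(f_0))\ \xleftarrow{\ \cong\ }\ \pi_1(K)
\ \longrightarrow\ \pi_1(U(f_\tau)).
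\]
Any two cores lie in a third, so they give the same $\phi$ once $\tau$ is
small. Any loop $\gamma$ of $U(f_0)$ lies in a core, so
$\phi[\gamma]=[\gamma]$ once $\tau$ is small. This applies in particular
to the finitely many pencil generators by which the homomorphism of
\cite{Oka} is defined. Hence $\phi$ agrees with that homomorphism.

\subsection{Perforated disks}
We shall use the next lemma twice, once to move the line of the pencil
and once to move the curve.

\begin{Lemma}\label{disk}
Let $p\in\BC[y]$ have degree $n$ and $n$ distinct roots, and let
$p(c)\ne0$. There is a compact connected surface $P\subset\BC$, with $c$
in its interior, such that every polynomial $g$ of degree $\le n$ close
enough to $p$ has exactly $n$ distinct roots and $P$ is a deformation
retract of $\{g\ne0\}$.
\end{Lemma}

\begin{proof}
Surround the roots by disjoint closed disks missing $c$. Take a large
closed disk with these disks and $c$ in its interior, and remove the
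interiors of the small disks to get $P$. By Rouch\'e's theorem $g$ has one
root inside each small disk. It has no other root, as $\deg g\le n$.
Now retract radially, away from each root and away from infinity.
\end{proof}

\subsection{A test for surjectivity}

\begin{Lemma}[{\cite[\S1.3]{Ha}}]\label{test}
Let $M$ be a connected manifold and $A\subset M$ a connected submanifold,
possibly with boundary. Then $\pi_1(A)\to\pi_1(M)$ is onto if and only if
every connected covering of $M$ that has a section over $A$ is
one-sheeted.
\end{Lemma}

Indeed, every subgroup of $\pi_1(M)$ is the group of a connected covering,
and its index is the number of sheets. A section over $A$ exists exactly
when the subgroup contains a conjugate of the image of $\pi_1(A)$.

\section{Coverings and the vertical pencil}

\subsection{Regular values}\label{regular}
Let $f\in\BC[x,y]$ with $n:=\deg_yf\ge1$. Put $U:=U(f)$ and
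$U_\eta:=U\cap\{x=\eta\}$. We call $\eta\in\BC$ \emph{regular} for $f$ if
$f(\eta,y)$ has exactly $n$ distinct roots. The other values are the zeros
of the resultant of $f$ and $\partial f/\partial y$ with respect to $y$.
So if one value is regular, all but finitely many are. If $f$ is
square-free, the resultant is non-zero and regular values exist.

For the rest of this section we assume that
\emph{the curve $f=0$ contains no vertical line $x=\eta$}. Then every
$U_\eta$ is a complex line minus a finite set, hence non-empty and
connected.

\subsection{Leaves}
Let $q:V\to U$ be a connected covering, finite or infinite. A \emph{leaf}
over $\eta$ is a connected component of $q\inv(U_\eta)$. It is a covering
of $U_\eta$, and we call it \emph{simple} if it is one-sheeted.

For $v\in V$ and a small vector $e\in\BC^2$, lift the segment from $q(v)$
to $q(v)+e$ starting at $v$, and denote the end point by $v+e$. These
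points fill a neighborhood of $v$.

\begin{Lemma}\label{shift}
If $v$ and $w$ lie on one leaf, so do $v+e$ and $w+e$ for all small $e$.
\end{Lemma}

\begin{proof}
Join $v$ to $w$ by a path $\gamma$ in the leaf. For small $e$ the homotopy
$q\circ\gamma+se$, $0\le s\le1$, stays in $U$. Its lift ends with a path
from $v+e$ to $w+e$ along which $x$ is constant.
\end{proof}

\begin{Proposition}\label{key}
If some leaf over a regular value is simple, then $q$ is one-sheeted.
\end{Proposition}

\begin{proof}
Let $W$ be the union of the simple leaves, and $V^*$ the union of the
leaves over regular values.

\smallskip\noindent
(1) \emph{$W$ is closed.}
If $v\notin W$, its leaf contains a point $w\ne v$ with $q(w)=q(v)$. For
small $e$, the distinct points $v+e$ and $w+e$ have the same image, and
they lie on one leaf by Lemma \ref{shift}. So $v+e\notin W$.

\smallskip\noindent
(2) \emph{$W\cap V^*$ is open.}
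Let $v\in W\cap V^*$ and $q(v)=(\eta,c)$. Lemma \ref{disk} gives a
neighborhood $P$ of $c$ and an open disk $E\ni\eta$ of regular values such
that $\{\xi\}\times P$ is a deformation retract of $U_\xi$ for all
$\xi\in E$. The simple leaf through $v$ provides a section of $q$ over
$\{\eta\}\times P$. By homotopy lifting it extends to a section $\sigma$
over $E\times P$. Each connected set $\sigma(\{\xi\}\times P)$ lies in a
leaf, and this leaf is simple by Lemma \ref{test}. So $W\cap V^*$ contains
the neighborhood $\sigma(E\times P)$ of $v$.

\smallskip
Only finitely many values are not regular, so $V-V^*$ is a closed
submanifold of real codimension two. Hence $V^*$ is connected and dense.
It meets $W$ by hypothesis, so (1) and (2) give $V^*\subset W$, and then
(1) gives $W=V$. Thus \emph{every leaf is simple}.

\smallskip\noindent
(3) \emph{There is only one leaf over each value.}
Let $B$ be the set of leaves with the quotient topology. The map
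$x\circ q$ induces a continuous open map $\beta:B\to\BC$. Given
$\eta\in\BC$, choose open disks $E\ni\eta$ and $E'$ with
$E\times E'\subset U$; this is possible as $U_\eta\ne\emptyset$. Let $V_i$
be the sheets of $V$ over $E\times E'$, and let $B_i$ be the set of leaves
meeting $V_i$. By Lemma \ref{shift}, $B_i$ is open. The part of $V_i$ over
each $\xi\in E$ is connected, so $\beta$ maps $B_i$ bijectively onto $E$.
A leaf over $\xi\in E$, being simple, meets exactly one $V_i$, so
$\beta\inv(E)$ is the disjoint union of the $B_i$. Hence $\beta$ is a
covering. As $B$ is connected and $\BC$ is simply connected, $\beta$ is
bijective.

\smallskip
Each $q\inv(U_\eta)$ is therefore a single simple leaf, and $q$ is
bijective.
\end{proof}

\begin{Remark}\label{bessis}
By Lemma \ref{test}, the proposition says that
$\pi_1(U_\eta)\to\pi_1(U)$ is onto for regular $\eta$. This statement is
the plane case of \cite[Theorem 2.5]{Be}; only the proof differs. We never
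had to examine the curve near a non-regular line, so singular points,
vertical tangents and vertical asymptotes need no separate treatment.
\end{Remark}

\section{Line degenerations}

\subsection{Definition and affine equations}\label{def}
Following \cite[\S5.2]{Oka}, a \emph{line degeneration of order} $j\ge0$
is an analytic family of curves $C_\tau=\{F_\tau(X,Y,Z)=0\}$ of degree $d$
of the following kind. The limit is $C_0=D_0+jL$, where $D_0$ is an
irreducible curve of degree $d-j$. For $\tau\ne0$ the curve $C_\tau$ is
irreducible and has multiplicity $j$ at a fixed point $Q\in L-D_0$.

Choose coordinates with $L=\{Z=0\}$ and $Q=(0:1:0)$, and put
$f_\tau(x,y):=F_\tau(x,y,1)$. Then $U(f_0)=\BC_L^2-D_0$ and
$U(f_\tau)=\BC_L^2-C_\tau$. We need just three properties of this family.
\begin{enumerate}
\item[(i)] $f_0$ is square-free.
\item[(ii)] $\deg_yf_\tau=n\ge1$ is the same for all $\tau$, including
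$\tau=0$.
\item[(iii)] For $\tau\ne0$ the curve $f_\tau=0$ contains no vertical
line.
\end{enumerate}
Property (i) holds because $f_0$ is the equation of $D_0$. A curve $F=0$
has multiplicity $\deg F-\deg_YF$ at $Q$; applied to $C_\tau$ and to
$D_0$, this gives (ii) with $n=d-j$. Finally, an irreducible polynomial
involving $y$ has no factor $x-\eta$, which gives (iii).

Oka also allows a moving point $Q_\tau=(\alpha(\tau):1:0)$ with
$\alpha(0)=0$. As he observes, a linear change of coordinates reduces this
to the case of a fixed point: replace $f_\tau(x,y)$ by
$f_\tau(x+\alpha(\tau)y,y)$.

\subsection{The surjectivity theorem}

\begin{Theorem}[Surjectivity]\label{surj}
For any family satisfying {\rm (i)--(iii)}, the canonical homomorphism
$\phi:\pi_1(U(f_0))\to\pi_1(U(f_\tau))$ is onto for all sufficiently small
$\tau\ne0$. In particular, a line degeneration of any order gives a
canonical surjection
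\[
\phi:\ \pi_1(\BC_L^2-D_0)\twoheadrightarrow\pi_1(\BC_L^2-C_\tau).
\]
\end{Theorem}

\begin{proof}
By (i), $f_0$ has a regular value $\eta$. Take $P$ as in Lemma \ref{disk}
for $p(y)=f_0(\eta,y)$, and a core $K$ of $U(f_0)$ containing
$\{\eta\}\times P$ and the base point. Let $\tau\ne0$ be small. Then
$K\subset U(f_\tau)$. By (ii) and Lemma \ref{disk}, $\eta$ is regular for
$f_\tau$, and $\{\eta\}\times P$ is a deformation retract of
$U(f_\tau)\cap\{x=\eta\}$.

Consider a connected covering of $U(f_\tau)$ with a section $\sigma$ over
$K$. The leaf containing $\sigma(\{\eta\}\times P)$ is simple by Lemma
\ref{test}. By (iii), Proposition \ref{key} applies, and the covering is
one-sheeted. Using Lemma \ref{test} once more, we conclude that
$\pi_1(K)\to\pi_1(U(f_\tau))$ is onto.
\end{proof}

Thus the family need only be continuous, and irreducibility serves only
to ensure (i) and (iii).

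\subsection{Alexander polynomials}
Let $C$ have the reduced affine equation $f$. The winding number of $f$
along loops is a surjection $\theta:\pi_1(U(f))\to\BZ$. If $N$ is its
kernel, then $(N/[N,N])\otimes\BC$ is a finitely generated module over
$\BC[t,t\inv]$, where $t$ acts by conjugation with an element of
$\theta\inv(1)$. The order of this module is $\De_C(t;L)$.

\begin{Corollary}[{\cite[\S5.3]{Oka}}]
For a line degeneration and small $\tau\ne0$, the polynomial
$\De_{C_\tau}(t;L)$ divides $\De_{D_0}(t;L)$.
\end{Corollary}

\begin{proof}
For small $\tau$ we have $|f_\tau-f_0|<|f_0|$ on $K$, so
$\theta_\tau\circ\phi=\theta_0$. By Theorem \ref{surj}, $\phi$ then maps
$N_0$ onto $N_\tau$. Hence the module of $C_\tau$ is a quotient of the
module of $D_0$.
\end{proof}

\subsection{Examples}

\subsubsection{A jump of the degree in $y$}
Condition (ii) cannot be dropped. Magnifying the cuspidal cubic $y^2=x^3$
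at the point $(1,1)$ gives
\[
f_\tau=\frac{(1+\tau y)^2-(1+\tau x)^3}{\tau}
=2y-3x+\tau(y^2-3x^2)-\tau^2x^3 .
\]
The limit is $D_0+2L$ with $D_0$ a line, and (i) and (iii) hold. But
$\pi_1(U(f_0))\cong\BZ$, while for $\tau\ne0$ the group
$\pi_1(U(f_\tau))$ is the non-abelian braid group on three strings.

\subsubsection{An escaping vertical line}
Nor can (iii) be dropped. The family $f_\tau=y(1-\tau x)$ satisfies (i)
and (ii). Its group is $\BZ$ for $\tau=0$ and $\BZ^2$ for $\tau\ne0$.

\subsubsection{Stretching a fixed curve}
Suppose that $f=0$ contains no vertical line and that $0$ is regular for
$f$. The family $f_\tau(x,y)=f(\tau x,y)$ satisfies (i)--(iii), and its
affine limit consists of $n$ horizontal lines. Under the isomorphism
$U(f_\tau)\cong U(f)$ given by $(x,y)\mapsto(\tau x,y)$, the homomorphism
$\phi$ becomes the map of Remark \ref{bessis} for $\eta=0$. So the general
form of Theorem \ref{surj} implies Proposition \ref{key} in turn.

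\end{document}
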